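\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\ncs}{ncs}
\newcommand{\Z}{\mathbb{Z}}

\title{\MakeUppercase{A Short Proof of the Crossing Inequality for Grid Drawings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Morin, and Sheffer proved that $m\ge 8N$ edges drawn on a
3-dimensional grid of volume $N$ form $\Omega((m^2/N)\log(m/N))$ crossings,
and that this is tight. We give a short proof of their inequality, with an
explicit constant. Each edge spreads weight over its rational points, and
the bound follows by expanding one sum of squares. The only arithmetic
needed is that every common denominator of a rational point is a multiple
of the least one.

We also give short proofs of the matching upper bound and of their bounds
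for dimensions $d\ge4$, where the minimum number of crossings is
$\Theta(m^2/N)$ and the number of crossing-free graphs is $N^{\Theta(N)}$.
\end{abstract}

\section{Introduction}

The Crossing Lemma of Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{acns}
and of Leighton~\cite{leighton} guarantees $\Omega(m^3/n^2)$ crossings in
every plane drawing of a graph with $n$ vertices and $m\ge4n$ edges. It now
has a proof that takes a few lines~\cite{book}.

In three dimensions every graph can be drawn without crossings, even with
its vertices at integer points~\cite{celr}. Crossings become unavoidable
again once the volume of the drawing is limited, and Dujmovi\'c, Morin, and
Sheffer~\cite{dms} determined how many there must be. Their 3-dimensional
inequality contains a logarithmic factor, which they extract from the
average order of Euler's totient function. The purpose of this note is to
obtain that factor directly from the harmonic series.

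\subsection{Geometric Grid Graphs}

We use the definitions of~\cite{dms}. A \emph{grid} is a set
$\{1,\ldots,X_1\}\times\cdots\times\{1,\ldots,X_d\}$, and its \emph{volume}
is its number of points. A \emph{$d$-D geometric grid graph} is a graph
whose vertices are points of a grid and whose edges are open line segments
containing no vertex. Its volume is that of the smallest grid containing
its vertices. A \emph{crossing} is a pair of edges with a common point, and
$\crs(G)$ is the number of crossings in $G$. We write $\crs_d(N,m)$ for the
minimum of $\crs(G)$ over such graphs with $m$ edges and volume at most
$N$. We write $\ncs_d(N)$ for the largest number of crossing-free graphs on
a single $d$-dimensional grid of volume at most $N$. Constants in
asymptotic notation may depend on $d$.

The \emph{denominator} $q(x)$ of a rational point $x$ is the least positive
integer $n$ with $nx\in\Z^d$. Every other such $n$ is a multiple of $q(x)$.
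The lower bounds use two observations about a graph $G$ of volume at most
$N$.

\begin{itemize}
\item[(A)] \emph{The edges of $G$ contain at most $q^dN$ points of
denominator $q$, and at most $(2^d-1)N$ points of denominator $2$.}
Indeed, such a point is a grid point plus a vector in
$\{0,1/q,\ldots,(q-1)/q\}^d$, and this vector is nonzero when $q=2$.

\item[(B)] \emph{If each point $x$ of a finite set $P$ lies on at least
$r(x)$ edges, where $r(x)$ is a nonnegative integer, then}
\[ 2\crs(G)\ \ge\ \sum_{x\in P}r(x)^2-\sum_{x\in P}r(x)\enspace. \]
Indeed, at least $\binom{r(x)}{2}$ pairs of edges meet at $x$. No pair meets
twice, since of two overlapping edges one would contain an endpoint of the
other.
\end{itemize}

\subsection{New Results}

The bounds in Table~\ref{tab:results} are all due to Dujmovi\'c, Morin, and
Sheffer. What is new here is the proof of the 3-dimensional lower bound,
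Theorem~\ref{thm:3d-lower}. The remaining proofs are shortened forms of
theirs. The upper bounds are proved here without divisibility assumptions on
$N$ and $m$. No proof below relies on an outside result.

\begin{table}[ht]
\centering
\begin{tabular}{r|lll}
$d$ & $\crs_d(N,m)$, for $2^dN\le m\le N^2/4$ & $\ncs_d(N)$ & Theorems\\ \hline
$3$ & $\Theta((m^2/N)\log(m/N))$ & & \ref{thm:3d-lower}, \ref{thm:3d-upper}\\
$\ge4$ & $\Theta(m^2/N)$ & $2^{\Theta(N\log N)}$ &
  \ref{thm:4d-lower}, \ref{thm:4d-upper}, \ref{thm:counting}
\end{tabular}
\caption{The bounds of~\cite{dms} and where they are proved in this note.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The only earlier proof of Theorem~\ref{thm:3d-lower} that we know of is the
original one, which we describe following the arXiv version of~\cite{dms}.
It first shortens the edges until they contain no lattice points. It then
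sorts rational points into disjoint ``essential $p$-grids,'' shows that each
edge meets the $p$th of these in $\varphi(p)$ points, and applies Jensen's
Inequality for each $p$ separately. It ends by proving
$\sum_{p\le k}\varphi(p)^2/p^3\in\Omega(\log k)$, using the asymptotic
formula for $\sum_{p\le k}\varphi(p)$, the Cauchy--Schwarz Inequality, and a
decomposition into blocks between powers of $3$.

We keep their idea of looking for crossings at rational points of small
denominator, but we do not separate the denominators. We use all fractions,
reduced or not, with weights that make the repetitions cost only a factor
of $2$. This removes the shortening, the coprimality argument, the totient
function, and the estimate of the totient sum.

For upper bounds, Balogh and White~\cite{bw} show that the
$k\times k\times k$ grid has $O(k^9\log k)$ coplanar 4-tuples, and use this
to draw $n$-vertex graphs of bounded degree without crossings in volume
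$O(n\log n)$.

The starting point of the subject is the midpoint argument of Bose,
Czyzowicz, Morin, and Wood~\cite{bcmw}, which limits a crossing-free graph
to $(2^d-1)N$ edges. We use its counting form from~\cite{dms}.

\begin{lem}\label{lem:midpoint}
A $d$-D geometric grid graph $G$ with $m$ edges and volume at most $N$ has
\[ 2\crs(G)\ \ge\ \frac{m^2}{(2^d-1)N}-m\enspace. \]
\end{lem}

\begin{proof}
On each edge $uw$ choose the point $u+(w-u)/2^j$, where $j\ge1$ is the least
exponent for which this point is not in $\Z^d$. It has denominator $2$, so
by (A) at most $(2^d-1)N$ distinct points are chosen. If $x$ is chosen
$r(x)$ times, then $\sum r(x)=m$, and Cauchy--Schwarz gives
$\sum r(x)^2\ge m^2/((2^d-1)N)$. Now apply (B).
\end{proof}

\section{3-Dimensional Geometric Grid Graphs}

\subsection{The Lower Bound}

\begin{thm}\label{thm:3d-lower}
For all $m\ge8N$, $\displaystyle\crs_3(N,m)\ge\frac{m^2}{1360N}\ln\frac mN$.
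\end{thm}

\begin{proof}
Let $G$ have $m$ edges and volume at most $N$, and set
\[ k=\bigl\lfloor\sqrt{m/N}\bigr\rfloor\enspace,\qquad
   H=\sum_{n=1}^k\frac1n\ \ge\ \ln(k+1)\ \ge\ \frac12\ln\frac mN\enspace. \]
For all integers $0<i<n\le k$, let each edge $uw$ drop a token of weight
$1/n^2$ on the point $u+(i/n)(w-u)$. Let $P$ be the set of points that
receive a token, and let $r(x)$ be the number of edges that drop at least
one token on $x$. If a token of weight $1/n^2$ lands on $x$, then
$nx\in\Z^3$, so $n$ is a multiple of $q(x)$.

Each edge drops $\binom k2\le m/(2N)$ tokens, so
\begin{equation}\label{eq:one}
  \sum_{x\in P}r(x)\ \le\ \frac{m^2}{2N}\enspace.
\end{equation}
The tokens of one edge have total weight $\sum_{n=1}^k(n-1)/n^2\ge H-2$.
They put at most $\sum_{j\ge1}1/(jq(x))^2\le2/q(x)^2$ of this weight on any
one point $x$. Summing over the edges gives
\begin{equation}\label{eq:two}
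  \sum_{x\in P}\frac{2r(x)}{q(x)^2}\ \ge\ m(H-2)\enspace.
\end{equation}
Every point of $P$ has denominator at most $k$, so (A) gives
\begin{equation}\label{eq:three}
  \sum_{x\in P}\frac1{q(x)^4}\ \le\ \sum_{q=1}^k\frac{q^3N}{q^4}\ =\ NH\enspace.
\end{equation}
Now expand $\sum_{x\in P}\bigl(r(x)-\lambda/q(x)^2\bigr)^2\ge0$ with
$\lambda=m/(2N)$. By \eqref{eq:two} and \eqref{eq:three},
\[ \sum_{x\in P}r(x)^2\ \ge\ \lambda m(H-2)-\lambda^2NH
   \ =\ \frac{m^2}{4N}(H-4)\enspace. \]
By (B) and \eqref{eq:one}, $2\crs(G)\ge(m^2/(4N))(H-6)$, and therefore
\begin{equation}\label{eq:main}
  16\crs(G)\ \ge\ \frac{m^2}{N}\Bigl(\ln\frac mN-12\Bigr)\enspace.
\end{equation}
Since $m\ge8N$, Lemma~\ref{lem:midpoint} gives
$2\crs(G)\ge(\frac17-\frac18)m^2/N$, that is, $112\crs(G)\ge m^2/N$. Adding
$12$ times this inequality to \eqref{eq:main} proves the theorem.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

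For $m<N$ a path shows that $\crs_d(N,m)=0$, so we consider $m\ge N$.

\begin{thm}\label{thm:3d-upper}
For all $N\le m\le N^2/4$, $\crs_3(N,m)\in O((m^2/N)\log(2m/N))$.
\end{thm}

The factor $2$ only keeps the logarithm away from zero when $m$ is close to
$N$. The proof is the same in every dimension $d\ge3$, so we give it in that
generality. For $t\ge1$ let
\[ S(t)=\sum_{1\le s\le t}s^{2-d}\enspace, \]
which is $\Theta(\log 2t)$ for $d=3$ and $\Theta(1)$ for $d\ge4$. We will
show that
\begin{equation}\label{eq:upper}
  \crs_d(N,m)\in O\bigl((m^2/N)\,S(m/N)\bigr)
  \qquad\text{for } N\le m\le N^2/4\enspace.
\end{equation}

View the $k\times\cdots\times k\times h$ grid as $h$ \emph{layers} of
$k^{d-1}$ points each. Let $G(k,h)$ be the graph that joins every two points
in consecutive layers. The drawing $G(k,2)$ is the one used in~\cite{dms}.
The next lemma is their count of its crossings, with the order of summation
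reversed.

\begin{lem}\label{lem:layers}
Each edge of $G(k,h)$ crosses at most $2(3k)^{d-1}S(k)$ other edges.
\end{lem}

We first derive \eqref{eq:upper}, and with it Theorem~\ref{thm:3d-upper},
from the lemma. It suffices to find a graph of volume at most $N$ with at
least $m$ edges, each crossing $O((m/N)S(m/N))$ others, because we can then
keep any $m$ of its edges. Let $k$ be the least positive integer with
$k^{d-1}\ge3m/N$, so that $k^{d-1}\in O(m/N)$, and let
$h=\lfloor N/k^{d-1}\rfloor$. If $h\ge2$, then
$3(h-1)k^{d-1}\ge(h+1)k^{d-1}>N$. Hence $G(k,h)$ has
$(h-1)k^{2(d-1)}\ge m$ edges, and it is the required graph.

If $h<2$, then $m\in\Omega(N^2)$. Two layers may now fall just short of
$N^2/4$ edges because of rounding, so we use three. Let $j$ be the largest
even integer with $\ell=j^{d-1}\le N/3$. Add to $G(j,3)$ the $\ell^2/2$
\emph{long} edges that join points of the first and third layers whose first
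coordinates have different parity. These avoid all vertices, and for large
$N$ the graph has $5\ell^2/2\sim5N^2/18>N^2/4$ edges. Doubling the first
$d-1$ coordinates and cutting the long edges at their midpoints turns it
into a subgraph of $G(2j,3)$, with no edge used twice. At most $\ell$ long
edges share a midpoint. By Lemma~\ref{lem:layers}, each edge therefore
crosses at most $4(6j)^{d-1}S(2j)+\ell\in O(N\,S(N))$ others, as required.

For the finitely many remaining $N\ge4$, any graph with enough edges will
do. Take two rows of $n=\lfloor N/2\rfloor$ points, with all edges between
the rows and all unit edges within them. This gives
$n^2+2(n-1)\ge\lfloor N^2/4\rfloor$ edges.

\begin{proof}[Proof of Lemma~\ref{lem:layers}]
Fix an edge $uw$. An edge $xy$ that crosses it joins the same two layers,
say with $x$ in the layer of $u$. The two edges reach their common point at
the same height, so $(1-t)u+tw=(1-t)x+ty$ for some $0<t<1$. Thus $x-u$ and
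$w-y$ are nonzero integer vectors with the same direction, and
\[ x=u+az\enspace,\qquad y=w-bz \]
for some positive integers $a,b$ and some nonzero $z\in\Z^{d-1}\times\{0\}$.
With $s=\max\{a,b\}$ we have $s\|z\|_\infty\le k$. For each $s\le k$ there
are fewer than $2s$ choices of $(a,b)$, and at most
$(2k/s+1)^{d-1}\le(3k/s)^{d-1}$ choices of $z$. Summing over $s$ gives the
bound.
\end{proof}

\section{Higher Dimensions}

Both bounds for $d\ge4$ follow from what has already been proved.

\subsection{The Lower Bound}

\begin{thm}\label{thm:4d-lower}
For all $m\ge2^dN$,
$\displaystyle\crs_d(N,m)\ge\frac{m^2}{2^{d+1}(2^d-1)N}$.
\end{thm}

\begin{proof}
Use $m\le m^2/(2^dN)$ in Lemma~\ref{lem:midpoint}.
\end{proof}

\subsection{The Upper Bound}

\begin{thm}\label{thm:4d-upper}
For all $d\ge4$ and $m\le N^2/4$, $\crs_d(N,m)\in O(m^2/N)$.
\end{thm}

\begin{proof}
For $m<N$ use a path. Otherwise apply \eqref{eq:upper}, in which $S(m/N)<2$.
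\end{proof}

\section{The Number of Non-Crossing Graphs}

The recurrence used in~\cite{dms} to count crossing-free graphs can be
replaced by a greedy choice of edges.

\begin{thm}\label{thm:counting}
For all $d\ge4$, $\ncs_d(N)\in2^{\Theta(N\log N)}$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:midpoint}, a crossing-free graph has fewer than $2^dN$
edges. Choosing its vertices and then listing its edges gives
$\ncs_d(N)\le2^N(N^2)^{2^dN}$.

For the lower bound, let $N$ be large and
$k=\lfloor(N/2)^{1/(d-1)}\rfloor$. The graph $G(k,2)$ has volume at most $N$
and $M\in\Omega(N^2)$ edges. By Lemma~\ref{lem:layers}, each edge crosses at
most $cN-1$ others, for some constant $c\ge1$. Pick
$t=\lfloor M/(2cN)\rfloor\in\Omega(N)$ edges one at a time, each time
discarding the picked edge and all edges that cross it. There are at least
$M/2$ options at every step. We thus obtain at least
$(M/2)^t/t!\ge(M/(2t))^t\ge N^t$ different crossing-free edge sets.
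\end{proof}

\section{Summary and Remarks}

The logarithm in Theorem~\ref{thm:3d-lower} comes from two copies of the
harmonic series. An edge has about $n$ division points of order $n$, so the
weight $1/n^2$ gives a harmonic sum in \eqref{eq:two}. The grid has at most
$q^3N$ points of denominator $q$, so the squared weight gives a harmonic sum
in \eqref{eq:three}. Expanding the square is the Cauchy--Schwarz Inequality
in its usual weighted form. It divides the square of the first sum by the
second, and one logarithm survives. In dimension $d$ the second sum is
$\sum q^{d-4}$, which is harmonic only for $d=3$.

The proof of \eqref{eq:two} can be read as a geometric use of the classical
identity $\sum_{q\mid n}\varphi(q)=n$, which groups the fractions $i/n$ by
their reduced form. This is why no estimate for $\varphi$ is needed.

These arguments do not improve the bounds $2^{\Omega(N)}$ and
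$2^{O(N\log N)}$ on $\ncs_3(N)$. Narrowing that gap is a problem of Wood,
recorded in~\cite{dms}.

\begin{thebibliography}{9}

\bibitem{book}
M.~Aigner and G.~M. Ziegler.
\emph{Proofs from THE BOOK}. Springer, 4th edition, 2010.

\bibitem{acns}
M.~Ajtai, V.~Chv\'atal, M.~M. Newborn, and E.~Szemer\'edi.
Crossing-free subgraphs.
\emph{Annals of Discrete Mathematics}, 12:9--12, 1982.

\bibitem{bw}
J.~Balogh and E.~P. White.
Grid-drawings of graphs in three-dimensions.
arXiv:2404.02369, 2024.

\bibitem{bcmw}
P.~Bose, J.~Czyzowicz, P.~Morin, and D.~R. Wood.
The maximum number of edges in a three-dimensional grid-drawing.
\emph{Journal of Graph Algorithms and Applications}, 8(1):21--26, 2004.

\bibitem{celr}
R.~F. Cohen, P.~Eades, T.~Lin, and F.~Ruskey.
Three-dimensional graph drawing.
\emph{Algorithmica}, 17:199--208, 1997.

\bibitem{dms}
V.~Dujmovi\'c, P.~Morin, and A.~Sheffer.
Crossings in grid drawings.
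\emph{Electronic Journal of Combinatorics}, 21(1):P1.41, 2014.
arXiv:1301.0303.

\bibitem{leighton}
F.~T. Leighton.
\emph{Complexity Issues in VLSI}. MIT Press, 1983.

\end{thebibliography}

\end{document}
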